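\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Rep}{\mathrm{Rep}\,}
\newcommand{\Tilt}{\mathrm{Tilt}}
\newcommand{\RInd}{R\mathrm{Ind}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}

\title{On the McKay correspondence for the quantum subgroups \\ of all simple Lie groups}
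\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We attach a weight-graded dg algebra to each quantum subgroup of a simple Lie group, at any level. For $SU(2)$ and $SU(3)$ its cohomology contains the preprojective and almost Calabi-Yau algebras. We show that its twisted Hochschild cohomology gives every entry of the modular invariant, that the dg algebra is a complete invariant of the quantum subgroup, and we characterize the dg algebras which occur. For $SU(N)$ the almost Calabi-Yau algebra is already a complete invariant.
\end{abstract}

\section{Introduction}

The quantum McKay correspondence for $SU(2)$ replaces a problem about tensor categories by one about associative algebras. A module category over $SU(2)_k$ is determined by its graph, and the graphs which occur are the $ADE$ Dynkin diagrams \cite{Oc, KO, Os, EO}. These in turn are recognised by the finite dimensionality of their preprojective algebras. The aim of this paper is to establish such a correspondence for every simple Lie algebra.

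Let $\cC = \cC(\mathfrak{g},k)$ be the modular tensor category of a simple Lie algebra $\mathfrak{g}$ at level $k \geq 1$. A \emph{quantum subgroup} is an indecomposable semisimple module category $\cM$ over $\cC$, such as the category of $N$-$M$ sectors of a braided subfactor $N \subset M$. By $\alpha$-induction it has a modular invariant $Z_{\lambda,\mu} = \langle \alpha^+_{\lambda}, \alpha^-_{\mu} \rangle$ \cite{BEK1, Os}. The spectrum of its graphs gives the diagonal of $Z$ \cite{BEK2}, and the whole matrix can be read off from the associated representation of the tube category \cite{Ha, KH}. In higher rank the graphs have to be supplemented by a solution of a system of polynomial equations, given by Ocneanu cells for $SU(3)$ \cite{Oc, EP1} and by the cell systems of \cite{CE} for $SU(N)$. These equations come from a presentation of $\cC$ by generators and relations, which has to be found separately for each Lie type.

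The preprojective algebra is the image, under the module category, of the quantum symmetric algebra of the fundamental representation \cite{MOV}. The same construction gives the almost Calabi-Yau algebras for $SU(3)$ \cite{Co, EP2} and their analogues for $SU(N)$ \cite[Section 5.5]{Et}. Etingof and Eu computed the Hochschild (co)homology for $SU(2)$ \cite{EE}. Evans and Pugh did so for a number of $SU(3)$ graphs, and proposed it as an invariant of the braided subfactor \cite{EP3}. The method has recently been extended to other higher preprojective algebras \cite{AS}. This leaves three questions. What is the right algebra for a general $\mathfrak{g}$? How much of the subfactor do the algebra and its Hochschild cohomology remember? Which algebras come from subfactors?

We answer these questions with a dg algebra $\bA(\cM)$ graded by the weight lattice $X$. It may be thought of as the derived section ring of all line bundles on the quantum flag variety, equivariant for the quantum subgroup. Its cohomology obeys a Borel-Weil-Bott rule for the affine Weyl group. For $SU(3)$, the part of $H^0\bA(\cM)$ on the ray through the first fundamental weight is the almost Calabi-Yau algebra.

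For weights $\mu,\mu'$ let $\bA\langle \mu,\mu' \rangle$ be the diagonal bimodule, shifted by $\mu+\mu'$ and twisted by the torus element $q^{\mu'-\mu}$. We compute the Hochschild cohomology of $\bA = \bA(\cM)$ with coefficients in each of these bimodules (Theorem \ref{Thm:HH}). In particular, for simple objects $\lambda,\mu$ of $\cC$,
$$Z_{\lambda,\mu} = \dim HH^0(\bA, \bA\langle \overline{\lambda},\mu \rangle).$$
Our main result (Theorem \ref{Thm:McKay}) is that $\cM \mapsto \bA(\cM)$ is a bijection
$$\frac{\textrm{quantum subgroups for } (\mathfrak{g},k)}{\textrm{equivalence}} \;\; \longleftrightarrow \;\; \frac{\textrm{Borel-Weil algebras of type } (\mathfrak{g},k)}{\textrm{quasi-isomorphism}}.$$
Borel-Weil algebras are defined without reference to $\cC$ (Definition \ref{Def:BW}). One asks for the vanishing of certain cohomology groups, and for a class in $HH^1$ for each simple root, subject to conditions of rank one. No Yang-Baxter or cell equation is imposed. The quantum group appears as a conclusion, because these classes generate a Hopf algebra in which the quantum Serre relations hold for degree reasons. The theorem is a correspondence, and does not provide a list of the quantum subgroups.

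The closest earlier construction is that of Kirillov and Thind, who describe the $SU(2)$ case by equivariant sheaves on the quantum projective line \cite{KT}. Modules for the quantum Borel subalgebra are used as sheaves on the flag variety in \cite{BK}. Our computation of Hochschild cohomology uses Jantzen's translation argument \cite{Ja} and M\"{u}ger's factorization argument \cite{Mu}. An abelian counterpart of this computation is the description of the small quantum group as a relative centre \cite{LW}. The Hopf algebra is constructed in the same way as the Galois group of mixed Tate motives \cite{Le}.

In Section \ref{sect:algebra} we construct $\bA(\cM)$ and determine its cohomology. In Section \ref{sect:HH} we determine its Hochschild cohomology. In Section \ref{sect:McKay} we define Borel-Weil algebras and use the groups of low degree to prove the correspondence. Finally, in Section \ref{sect:SU(N)} we return to $SU(N)$, and show by a convexity argument of Kempf-Ness type \cite{KN} that the finite dimensional almost Calabi-Yau algebra, even without its grading, determines the quantum subgroup.

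\section{The dg algebra of a quantum subgroup} \label{sect:algebra}

We use cocomplete $\C$-linear dg categories, colimit-preserving functors and their tensor products, as in \cite[Chapter 1]{GR} and \cite{Lur}. Monoidal structures, actions and natural transformations are homotopy coherent. We write $\Hom^{\ast}$ and $\Nat^{\ast}$ for the cohomology of the complexes of morphisms and of natural transformations, and equalities between morphisms are meant in cohomology. A monoidal dg category is \emph{rigid} if its unit is compact and it is generated by compact dualizable objects. For a rigid category $\cB$, a colimit-preserving right adjoint of a $\cB$-module functor is again a module functor, and every functor from $\cB$ to complexes has the form $\Hom(\one, \Omega \otimes -)$ for some object $\Omega$ \cite[Chapter 1, Section 9]{GR}.

\subsection{Quantum groups at level $k$} \label{sect:quantum}

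Let $\mathfrak{h}$ be a Cartan subalgebra of $\mathfrak{g}$, with simple roots $\alpha_i$, fundamental weights $\omega_i$, Weyl vector $\rho$ and Weyl group $W$. Long roots have $(\alpha,\alpha)=2$, so that the coroot lattice $Q^{\vee}$ lies in $X$. We write $\mu \leq \nu$ if $\nu-\mu$ is a sum of positive roots. Put $h = k+h^{\vee}$, where $h^{\vee}$ is the dual Coxeter number, and $q^x = e^{\pi i x/h}$.

The group $\widehat{W} = W \ltimes hQ^{\vee}$ acts on $X$ by $w \cdot \mu = w(\mu+\rho)-\rho$. A weight $\mu$ is \emph{singular} if $(\mu+\rho,\alpha) \in h\mathbb{Z}$ for some root $\alpha$. Otherwise it is \emph{regular}, and its orbit contains a unique point $\mu^{\circ}$ of the set $\Lambda$ of dominant weights of level at most $k$. If $\mu+\rho = w(\mu^{\circ}+\rho)+h\beta$ with $w \in W$ and $\beta \in Q^{\vee}$, we put
\begin{equation} \label{eqn:d}
d(\mu) = \sum_{\alpha>0} \left\lfloor (\mu+\rho,\alpha)/h \right\rfloor = 2(\rho,\beta) - \ell(w).
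\end{equation}

Let $U$ be Lusztig's divided power quantum group at $q$, with $\Delta(F_i) = F_i \otimes K_i + 1 \otimes F_i$. Let $\Rep B$ be the monoidal category of finite dimensional $X$-graded modules for the subalgebra generated by the $F_i^{(n)}$. Its simple objects are the one-dimensional modules $\C_{\mu}$, and it is pivotal, the right trace of the identity of $\C_{\mu}$ being $q^{2(\rho,\mu)}$. Let $V_i$ be the two-dimensional module with weights $\omega_i$, $\omega_i-\alpha_i$ on which $F_i \neq 0$. Let $\RInd$ denote derived induction from $B$ to $U$. We use the following standard facts.

\begin{itemize}
\item[(Q1)] Tilting modules form a ribbon category $\Tilt$. The indecomposable module $T(\mu)$ has a $W$-invariant character whose highest weight $\mu$ has multiplicity one. It is filtered by induced modules $\nabla(\nu)$ with $\nu \in \widehat{W} \cdot \mu$, and $T(\lambda) = \nabla(\lambda)$ is simple for $\lambda \in \Lambda$. If $\mu \notin \Lambda$ then, by translation out of a wall, $T(\mu)$ is a summand of some $T \otimes T(\nu)$ with $T$ tilting and $\nu$ singular. The quotient of $\Tilt$ by the morphisms which factor through sums of the $T(\mu)$, $\mu \notin \Lambda$, is the modular category $\cC$ \cite{AP, An, Sa}. We write $\lambda$ for the image of $T(\lambda)$, and $\overline{\lambda}$ for its dual.

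\item[(Q2)] $\RInd(\C_{\mu}) = \nabla(\mu)$ for dominant $\mu$, and $\RInd$ commutes with tensoring by $U$-modules. If $(\mu+\rho,\alpha_i)=0$ and $E$ is a module for the $i^{\mathrm{th}}$ minimal parabolic subalgebra, then $\RInd(\C_{\mu} \otimes E)=0$ \cite{APW, RH, An}. Since tilting modules have no higher extensions, $K^b(\Tilt)$ is therefore a full subcategory of $D^b(\Rep B)$.

\item[(Q3)] The $R$-matrix, with Cartan part $q^{(\cdot,\cdot)}$, gives each $U$-module $T$ a half-braiding $\sigma_{T,b}: T \otimes b \rightarrow b \otimes T$ on $\Rep B$ \cite[Chapters 4, 32]{Lus}. The module $\C_{\mu}$ has the half-braiding $1 \otimes v \mapsto q^{-(\mu,\nu)} v \otimes 1$, for $v$ of weight $\nu$. The double braiding of $T$ with $\C_{\mu}$ is trivial.

\item[(Q4)] $\Rep B$ is the category of finite dimensional comodules over a Hopf algebra $\C_q[B]$. This is generated by grouplike elements $g_{\mu}$, which form a copy of $X$, and the off-diagonal matrix coefficients $e_i$ of $\C_{-\omega_i} \otimes V_i$. The defining relations are $e_i g_{\mu} = q^{(\mu,\alpha_i)} g_{\mu} e_i$ and the quantum Serre relations, and the former imply that the Serre elements are skew-primitive. This is the duality between the Lusztig and De Concini-Kac forms \cite{DK, DP}. It applies because $q_i^2 \neq 1$ and $[n]_{q_i} \neq 0$ for $1 \leq n \leq -a_{ij}$, where $q_i = q^{(\alpha_i,\alpha_i)/2}$ and $(a_{ij})$ is the Cartan matrix.
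\end{itemize}

Let $\cK \subset D^b(\Rep B)$ be the thick subcategory generated by the modules $\C_{\mu} \otimes V_i^{\otimes n}$, for all $i$, all $n \geq 0$ and all $\mu$ with $(\mu+\rho,\alpha_i)=0$.

\begin{Prop} \label{Prop:K}
Every $b \in D^b(\Rep B)$ lies in an exact triangle $\RInd(b) \rightarrow b \rightarrow c$, with $\RInd(b) \in K^b(\Tilt)$ and $c \in \cK$. Moreover $\cK \otimes T \subset \cK$ for every tilting module $T$.
\end{Prop}

\noindent \emph{Proof}:
By (Q2), $\RInd$ vanishes on $\cK$, so there are no morphisms from $K^b(\Tilt)$ to $\cK$. Hence the objects $b$ which lie in a triangle $g \rightarrow b \rightarrow c$, with $g \in K^b(\Tilt)$ and $c \in \cK$, form a triangulated subcategory. We show that it contains $\C_{\mu}$ by induction on $|\mu+\rho|$, and for a fixed value of $|\mu+\rho|$ by descending induction on $\mu$.

If $\mu$ is dominant then it occurs once in $T(\mu)$, and all other weights $\eta$ of $T(\mu)$ have $|\eta+\rho| < |\mu+\rho|$. Otherwise $n = -(\mu+\rho,\alpha_i^{\vee}) \geq 0$ for some $i$, and $\C_{\nu} \otimes V_i^{\otimes n} \in \cK$ for $\nu = s_i \cdot \mu - n\omega_i$. The weights of this module are $\mu+j\alpha_i$, $0 \leq j \leq n$. The weight $\mu$ occurs once, and the others come earlier in the induction.

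Applying $\RInd$ to the triangle gives $g = \RInd(b)$. Thus $\cK$ is the kernel of $\RInd$, which is stable under tensoring by $T$.
\hfill $\Box$

\medskip
We will twice use the filtration by weights. For a monoidal dg category $\cE$, let $\mathrm{Fil}(\cE)$ be the category of functors $(X,\leq) \rightarrow \cE$, with Day convolution. The colimit, which we call the underlying object, and the associated graded $\gr$ are monoidal functors. An object $x$ \emph{placed in filtration $\mu$} has the value $x$ at each $\nu \geq \mu$, and is zero elsewhere. The morphisms from $x$ in filtration $\mu$ to $y$ in filtration $\nu$ are given by $\Hom^{\ast}(x,y)$ if $\nu \leq \mu$, and vanish otherwise. Each $b \in \Rep B$ is filtered by the submodules $\bigoplus_{\eta \leq \nu} b_{\eta}$. This construction is exact and lax monoidal, and it is monoidal on the $\C_{\mu}$, so it is monoidal.

\subsection{The algebra $\bA(\cM)$} \label{sect:construction}

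Let $\cT$ and $\cP$ be the ind-completions of $K^b(\Tilt)$ and $D^b(\Rep B)$, and let $D(\cC)$, $D(\cM)$ be those of $D^b(\cC)$, $D^b(\cM)$. Using the braided functor $\cT \rightarrow D(\cC)$, we put
$$\cB = \cP \otimes_{\cT} D(\cC), \qquad \cD(\cM) = \cP \otimes_{\cT} D(\cM) = \cB \otimes_{D(\cC)} D(\cM).$$
By (Q3), $\cP$ is an algebra over the product of $\cT$ and the braided category of $X$-graded complexes. By base change $\cB$ is monoidal, and it is an algebra over the product of $D(\cC)$ and the $X$-graded complexes. We write $\cO(\mu)$ for the image of $\C_{\mu}$ in $\cB$. These invertible objects are compact generators, so $\cB$ is rigid.

The functor $\cT \rightarrow \cP$ is fully faithful and has a $\cT$-linear right adjoint. By base change, $D(\cC) \rightarrow \cB$ and $D(\cM) \rightarrow \cD(\cM)$ are fully faithful. We denote both right adjoints by $\Gamma$. They commute with tensoring by $\cC$, and
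\begin{equation} \label{eqn:Gamma}
\Gamma(b \otimes x) = \RInd(b) \otimes x, \qquad b \in D^b(\Rep B), \quad x \in \cM.
\end{equation}

Let $m$ be the sum of the simple objects of $\cM$. The lattice $X$ acts on $\cD(\cM)$ by $y(\mu) = \cO(\mu) \otimes y$, and the $m(\mu)$ are compact generators. We define $\bA(\cM)$ to be the graded endomorphism algebra of $m$,
$$\bA(\cM) = \bigoplus_{\mu \in X} \Hom_{\cD(\cM)}(m, m(\mu)).$$
Then $\cD(\cM)$, with its action of $X$ and its object $m$, is the derived category of $X$-graded dg modules over $\bA(\cM)$, with its shifts and its free module. All quasi-isomorphisms of algebras will preserve the $X$-grading.

\subsection{The cohomology of $\bA(\cM)$} \label{sect:BWB}

Let $\cZ$ be the dg category of central objects of $\cB$, that is, of $\cB$-bimodule endofunctors of $\cB$. Its homotopy category is braided and idempotent complete. We use the same letter for $z \in \cZ$ and its underlying object of $\cB$, and write $\sigma_{z,b}: z \otimes b \rightarrow b \otimes z$ for its half-braiding. The \emph{monodromy} of two central objects is $M_{z,z'} = \sigma_{z',z} \sigma_{z,z'}$.

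The objects of $\cC$ and the $\cO(\nu)$ are central. For $z \in \cZ$ we define automorphisms $t_{\nu}$ of $z$ by $M_{z,\cO(\nu)} = t_{\nu} \otimes 1$. They give an action of $X$ which is natural in $z$, and on $\lambda \otimes \cO(\mu)$ we have $t_{\nu} = q^{-2(\nu,\mu)}$. For $y \in \cB$, $\lambda \in \Lambda$ and $\mu \in X$, put
$$H_{\lambda,\mu}(y) = \Hom^{\ast}_{\cB}(\lambda \otimes \cO(-\mu), y).$$

\begin{Prop} \label{Prop:linkage}
Suppose that $z \in \cZ$ has trivial monodromy with $\cC$. Then the $t_{\nu}$ act semisimply on $H_{\lambda,\mu}(z)$, and each joint eigenvalue has the form $t_{\nu} = q^{2(\nu, \mu - w \cdot \lambda)}$ with $w \in W$.
\end{Prop}

\noindent \emph{Proof}:
Let $a = \lambda \otimes \cO(-\mu)$. After shifting $z$, an element of $H_{\lambda,\mu}(z)$ is a morphism $f: a \rightarrow z$ in $\cB$. It defines a natural transformation
$$\phi_b = \sigma_{z,b}^{-1} (1 \otimes f) \sigma_{a,b} : a \otimes b \rightarrow z \otimes b.$$
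If $b$ is central, the naturality of its half-braiding gives $\phi_b = M_{z,b}^{-1} (f \otimes 1) M_{a,b}$. For $b \in \Rep B$, let $\tr_b(\phi_b): a \rightarrow z$ be the right partial trace, formed with the evaluation and coevaluation of $\Rep B$. For a weight $\eta$ and a tilting module $T$ we get
$$\tr_{\C_{\eta}}(\phi_{\C_{\eta}}) = q^{2(\eta,\mu+\rho)} t_{\eta}^{-1} f, \qquad \tr_T(\phi_T) = \sum_{\eta} \dim T_{\eta} \; q^{2(\eta,\lambda+\rho)} f.$$
The second scalar is the usual partial trace of $M_{\lambda,T}$, which can be read off on the highest weight quotient of $T(\lambda)$.

Give $T$ and its dual the weight filtration, and place $a$ and $z$ in filtration 0. The evaluation and coevaluation are filtered maps, and so is $\phi_T$, since $\phi$ is natural. Thus $\tr_T(\phi_T)$ lifts to a morphism $a \rightarrow z$ in $\mathrm{Fil}(\cB)$. For objects placed in filtration 0, the underlying morphism and the associated graded morphism agree. Hence
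$$\sum_{\eta} \dim T_{\eta} \; q^{2(\eta,\mu+\rho)} t_{\eta}^{-1} f = \sum_{\eta} \dim T_{\eta} \; q^{2(\eta,\lambda+\rho)} f.$$

Let $e^{\eta} \in \C[X]$ act on $H_{\lambda,\mu}(z)$ by $q^{2(\eta,\mu+\rho)} t_{\eta}^{-1}$. The characters of tilting modules span $\C[X]^W$, so this subalgebra acts by evaluation at the point $q^{2(\lambda+\rho)}$ of the torus. Since $\lambda$ is regular, $W$ acts freely on the orbit of this point. The corresponding fibre of $\mathrm{Spec}\,\C[X] \rightarrow \mathrm{Spec}\,\C[X]^W$ is therefore reduced and equal to the orbit.
\hfill $\Box$

\medskip
We call $z \in \cZ$ \emph{transparent} if it has trivial monodromy with $\cC$ and with every $\cO(\nu)$. We call $y \in \cB$ \emph{linked} if $H_{\lambda,\mu}(y)=0$ unless $\mu \in \widehat{W} \cdot \lambda$. The radical of the bicharacter $q^{2(\cdot,\cdot)}$ on $X$ is $hQ^{\vee}$. So by Proposition \ref{Prop:linkage} every transparent object, and in particular $\one$, is linked.

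\begin{Prop} \label{Prop:translation}
If $y$ is linked then $H_{\mu^{\circ},\mu}(y) \cong H_{0,0}(y)[d(\mu)]$ for every regular weight $\mu$, and $y \cong \Hom^{\ast}_{\cB}(\one,y) \otimes \one$.
\end{Prop}

\noindent \emph{Proof}:
Put $y_{\mu} = \Gamma(y \otimes \cO(\mu))$, so that $H_{\lambda,\mu}(y)$ is the multiplicity space of $\lambda$ in $y_{\mu}$. Let $\mu$ be regular, let $\lambda = \mu^{\circ}$, and let $\nu$ be a weight in the closure of the alcove of $\mu$. Let $T$ be the indecomposable tilting module with extremal weight $\mu-\nu$. Then
$$T \otimes y_{\nu} \cong \Gamma(y \otimes T \otimes \cO(\nu))$$
is an iterated extension of the $y_{\nu+\eta}$, where $\eta$ runs over the weights of $T$, with lower weights as subobjects. We have $|\eta| \leq |\mu-\nu|$. Hence the weights $\nu+\eta$ which lie in $\widehat{W} \cdot \mu$ form the orbit of $\mu$ under the stabilizer of $\nu$, and each occurs once, as in \cite[II.7.7]{Ja}. Only these contribute to the multiplicity of $\lambda$.

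Take first $\mu = \lambda$ and $\nu = 0$. Since $y_0 = H_{0,0}(y) \otimes \one$, we get $H_{0,0}(y) \cong H_{\lambda,\lambda}(y)$, the isomorphism being induced by the projection $T(\lambda) \rightarrow \C_{\lambda}$.

Next let $\nu$ lie on exactly one wall, with reflection $s$ such that $s \cdot \mu < \mu$. Then $y_{\nu}=0$, so $H_{\lambda,\mu}(y) \cong H_{\lambda,s \cdot \mu}(y)[1]$, while $d(\mu) = d(s \cdot \mu)+1$. Every wall of every alcove contains such a weight $\nu$. Indeed, for the $i^{\mathrm{th}}$ wall of the fundamental alcove we need $k+a_i^{\vee}$ to be a sum of affine comarks $a_j^{\vee}$ with $j \neq i$. One of these comarks is 1, except for the affine node of $E_8$. There $k+1 \geq 2$ and the comarks 2 and 3 are available. Crossing one wall at a time gives the first claim.

The cone of $\Hom(\one,y) \otimes \one \rightarrow y$ is linked and has $H_{0,0}=0$. Hence all its spaces $H_{\lambda,\mu}$ vanish, and it is zero.
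\hfill $\Box$

\medskip
For $y = \one$ this says that
\begin{equation} \label{eqn:BWB}
\Gamma(\cO(\mu)) \cong \mu^{\circ}[d(\mu)] \quad \textrm{for regular } \mu, \qquad \Gamma(\cO(\mu)) = 0 \quad \textrm{for singular } \mu.
\end{equation}
In particular $\Hom^{\ast}_{\cB}$ is finite dimensional between compact objects. For $\lambda \in \Lambda$ the map $\lambda \rightarrow \cO(\lambda)$ is the projection to the highest weight. The tensor product of two such maps factors through the Cartan projection $\lambda \otimes \mu \rightarrow \lambda+\mu$. Thus we obtain:

\begin{Thm} \label{Thm:cohomology}
Let $\bA = \bA(\cM)$. Then $H^{\ast}(\bA_{\mu})$ vanishes if $\mu$ is singular, and is $\Hom_{\cM}(m, \mu^{\circ} \otimes m)$, in degree $-d(\mu)$, if $\mu$ is regular. The part of $H^0(\bA)$ of dominant weight is
$$\bigoplus_{\lambda \in \Lambda} \Hom_{\cM}(m, \lambda \otimes m),$$
with multiplication given by the Cartan projections.
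\end{Thm}

For $SU(N)$ the Cartan projections on the ray $\mathbb{N}\omega_1$ are the generalized Jones-Wenzl projections. So this ray carries the preprojective algebra if $N=2$, and the almost Calabi-Yau algebra of \cite{EP2, EP3} if $N=3$.

\section{The Hochschild cohomology of $\bA(\cM)$} \label{sect:HH}

\subsection{Twisted coefficients} \label{sect:coefficients}

Let $\bA$ be any $X$-graded dg algebra, and let $\cD$ be the derived category of graded modules. The derived category $\cE$ of graded bimodules is the monoidal category of $X$-equivariant endofunctors of $\cD$. Such a functor $G$ comes with isomorphisms $(Gy)(\eta) \rightarrow G(y(\eta))$, $\eta \in X$.

We define $\bA\langle \mu,\mu' \rangle \in \cE$ to be the shift functor $y \mapsto y(\mu+\mu')$, with these isomorphisms given by the scalars $q^{-(\eta,\mu-\mu')}$. As a bimodule it is $\bA(\mu+\mu')$, with one of the actions twisted by an element of the torus $\Hom(X,\C^{\times})$. We put
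$$HH^{\ast}(\bA, \bA\langle \mu,\mu' \rangle) = \Hom^{\ast}_{\cE}(\bA, \bA\langle \mu,\mu' \rangle).$$
This is the cohomology of the group $X$ with coefficients in the complex of natural transformations from the identity to the shift by $\mu+\mu'$. We begin by computing natural transformations on $\cB$.

\subsection{Natural transformations on $\cB$} \label{sect:Nat}

The forgetful functor $\cZ \rightarrow \cB$ is conservative, and is given by precomposition with the multiplication $\cB \otimes \cB \rightarrow \cB$. By rigidity, the right adjoint of the multiplication is a bimodule functor. It sends $\one$ to the coend $\int^b b \boxtimes b^{\vee}$ over compact objects, with counit given by the evaluations $b \otimes b^{\vee} \rightarrow \one$. Precomposition with it is a left adjoint $I: \cB \rightarrow \cZ$ of the forgetful functor, and
$$I(x) = \int^b b \otimes x \otimes b^{\vee},$$
as in \cite{DS}. The counit $I(z) \rightarrow z$ is given by $\sigma_{z,b}^{-1}$ followed by evaluation. Let $\epsilon_x: x \rightarrow I(x)$ be the unit. The universal property of the coend and the triangle identity give an isomorphism
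\begin{equation} \label{eqn:coend}
\Hom^{\ast}_{\cB}(I(x),y) \cong \Nat^{\ast}(- \otimes x, y \otimes -), \qquad g \mapsto (g \otimes 1) \sigma_{I(x),-}^{-1} (1 \otimes \epsilon_x).
\end{equation}

Let $\Sigma$ be the finite set of central objects $\lambda \otimes \cO(\nu)$, where $\lambda \in \Lambda$ and $\nu$ runs over a set of representatives of $X/hQ^{\vee}$ which contains 0.

\begin{Prop} \label{Prop:split}
For transparent $z,z'$ and $a,a' \in \Sigma$ we have
$$\Hom^{\ast}_{\cZ}(z \otimes a, z' \otimes a') = \delta_{a,a'} \Hom^{\ast}_{\cZ}(z,z').$$
Moreover $I(\one) \cong \bigoplus_{a \in \Sigma} z_a \otimes a$, with each $z_a$ transparent.
\end{Prop}

\noindent \emph{Proof}:
For any $z \in \cZ$ let
$$p_z = (\dim \cC)^{-1} \sum_{\lambda \in \Lambda} \dim(\lambda) \, \tr_{\lambda}(M_{z,\lambda}),$$
which is a natural endomorphism of $z$. The handle slide identity and the modularity of $\cC$ (see \cite[Section 3.1]{BaK} and \cite{Mu}) give
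$$M_{z,\lambda}(p_z \otimes 1) = p_z \otimes 1, \qquad p_{\lambda} = \delta_{\lambda,0}, \qquad \sum_{\lambda} \dim(\lambda) \, \tr_{\overline{\lambda}}(p_{z \otimes \overline{\lambda}}) = 1_z.$$
These identities use duals only for objects of $\cC$, so they hold for arbitrary $z$.

By the first identity, $p_z$ is an idempotent whose image has trivial monodromy with $\cC$. If $z,z'$ have trivial monodromy with $\cC$, then $p_z = 1$ and $p_{z' \otimes \lambda} = \delta_{\lambda,0}$. Naturality of $p$ and duality then give $\Hom^{\ast}_{\cZ}(z \otimes \lambda, z' \otimes \lambda') = \delta_{\lambda,\lambda'} \Hom^{\ast}_{\cZ}(z,z')$. The $t_{\nu}$ separate the classes in $X/hQ^{\vee}$, so the first claim follows.

By the third identity, any $z$ is a summand of $\bigoplus_{\lambda} \mathrm{Im}(p_{z \otimes \overline{\lambda}}) \otimes \lambda$. Hence $I(\one) = \bigoplus_{\lambda} z'_{\lambda} \otimes \lambda$, where each $z'_{\lambda}$ has trivial monodromy with $\cC$. By Proposition \ref{Prop:linkage}, the lattice $hQ^{\vee}$ acts trivially on
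$$\Hom^{\ast}_{\cZ}(I(\one),I(\one)) = \bigoplus_{\lambda} \Hom^{\ast}_{\cB}(\overline{\lambda}, z'_{\lambda}).$$
So it acts trivially on $I(\one)$. Decomposing the $z'_{\lambda}$ under the finite group $X/hQ^{\vee}$, whose characters are the $q^{-2(\cdot,\nu)}$, gives the second claim.
\hfill $\Box$

\begin{Prop} \label{Prop:Nat}
For compact $x,x',y \in \cB$ there is an isomorphism
$$\bigoplus_{a \in \Sigma} \Hom^{\ast}_{\cB}(x, a \otimes x') \otimes \Hom^{\ast}_{\cB}(a,y) \cong \Nat^{\ast}(- \otimes x, \; y \otimes - \otimes x'),$$
which sends $f \otimes g$ to $(g \otimes 1 \otimes 1)(\sigma_{a,-}^{-1} \otimes 1)(1 \otimes f)$.
\end{Prop}

\noindent \emph{Proof}:
(i) Let $u = z_{\one}$, and let $\iota: \one \rightarrow u$ be the corresponding component of $\epsilon_{\one}$. For transparent $z$, Propositions \ref{Prop:split} and \ref{Prop:translation} give
$$\Hom^{\ast}_{\cZ}(z_a,z) = \Hom^{\ast}_{\cB}(\one, z \otimes a) = \Hom^{\ast}_{\cB}(\one,z) \otimes \Hom^{\ast}_{\cB}(\one,a).$$
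For $a = \one$ this says that $\iota$ is the universal morphism in $\cB$ from $\one$ to a transparent object. Let $s_j: \one \rightarrow a_j$ run over homogeneous bases of the spaces $\Hom^{\ast}_{\cB}(\one,a)$, $a \in \Sigma$, where $a_j$ is the appropriate shift of $a$. By the Yoneda lemma,
\begin{equation} \label{eqn:I(1)}
I(\one) \cong \bigoplus_j u \otimes a_j, \qquad \epsilon_{\one} = (\iota \otimes s_j)_j.
\end{equation}

(ii) Put $R = \Hom^{\ast}_{\cB}(u,\one)$. For $r \in R$ and $g \in \Hom^{\ast}_{\cB}(a_j,y)$ define natural transformations
$$\widehat{r} = (r \otimes 1) \sigma_{u,-}^{-1} (1 \otimes \iota), \qquad \widehat{g} = (g \otimes 1) \sigma_{a_j,-}^{-1} (1 \otimes s_j).$$
In $\cB$ the object $u$ is a sum of shifts of $\one$. So for any $y \in \cB$ such that the $\Hom^{\ast}_{\cB}(a_j,y)$ are finite dimensional, (\ref{eqn:coend}) and (\ref{eqn:I(1)}) give an isomorphism
\begin{equation} \label{eqn:free}
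\bigoplus_j \Hom^{\ast}_{\cB}(a_j,y) \otimes R \cong \Nat^{\ast}(\id, y \otimes -), \qquad g \otimes r \mapsto \pm \widehat{g} \, \widehat{r}.
\end{equation}
In particular $r \mapsto \widehat{r}$ is injective. Since $\one$ and $u \otimes u$ are transparent, the morphisms $1_{\one}$ and $\iota \otimes \iota$ factor through $\iota$ by morphisms of $\cZ$. Hence the $\widehat{r}$ form a unital subalgebra of $\Nat^{\ast}(\id,\id)$, which we identify with $R$, and (\ref{eqn:free}) is a free right $R$-module. For $b = \cO(\mu)$ we have $\sigma_{u,b}^{-1} = \sigma_{b,u}$, so $\widehat{r}_b$ is the scalar $r\iota$. Let $R_+$ be the ideal on which this scalar vanishes.

(iii) We show that $R_+ = 0$. The functor $i: E \mapsto E \otimes \one$ from complexes to $\cB$ has a left adjoint $l$, given on compact objects by $l(b) = \Hom(b,\one)^{\ast}$. Write $l = \Hom(\one, \Omega \otimes -)$. The spaces $\Hom^{\ast}_{\cB}(a_j,\Omega)$ are finite dimensional, by (\ref{eqn:BWB}). Consider the natural transformation
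$$\tau_b: \; b \longrightarrow l(b) \otimes \one = \Hom(\one, \Omega \otimes b) \otimes \one \longrightarrow \Omega \otimes b.$$
Its value $\tau_{\one}$ is a generator of $\Hom^{\ast}_{\cB}(\one,\Omega) = \C$.

Let $r \in R_+$. A natural endomorphism of $i$ is determined by its value on $\C$, so $\widehat{r}$ restricts to zero along $i$. Since $\tau$ factors through $il$, it follows that $\tau \widehat{r} = 0$. Expand $\tau = \sum_n \widehat{g}_n \widehat{r}_n$ in a homogeneous basis of the free module (\ref{eqn:free}) for $y = \Omega$. Then $r_n R_+ = 0$ for every $n$. As $\tau_{\one} \neq 0$, some scalar $r_n \iota$ is non-zero. This $\widehat{r}_n$ is invertible on the generators $\cO(\mu)$, and so is invertible. Hence $R_+ = 0$.

(iv) Thus $R = \C$, and the morphism $u \rightarrow \one$ of $\cZ$ is an isomorphism. So $\Hom^{\ast}_{\cZ}(\one,z) = \Hom^{\ast}_{\cB}(\one,z)$ for transparent $z$. Taking $z = \one$ shows that $\Hom^{\ast}_{\cZ}(a,a') = \delta_{a,a'} \C$ for $a,a' \in \Sigma$. Taking $z = \cO(h\beta)$, $\beta \in Q^{\vee}$, and using Proposition \ref{Prop:translation}, gives the periodicity
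$$\cO(h\beta) \cong \one[2(\rho,\beta)] \quad \textrm{in } \cZ.$$
The finite sums of shifts of objects of $\Sigma$ therefore form a thick subcategory of $\cZ$ which contains $I(\cO(\mu)) = I(\one) \otimes \cO(\mu)$ for all $\mu$. It then contains $I(x)$ for all compact $x$, and by adjunction $I(x) = \bigoplus_{a} \Hom^{\ast}_{\cB}(x,a)^{\ast} \otimes a$. Now (\ref{eqn:coend}) gives the result for $x' = \one$. The general case follows by moving $x'$ to the other side by duality.
\hfill $\Box$

\subsection{Determining the Hochschild cohomology} \label{sect:HH-result}

Write $\cM$ as the category of right modules over a separable algebra $\Theta \in \cC$, with product $\pi$ \cite{Os}. The $\Theta$-bimodules $\alpha^+_{\lambda}$ and $\alpha^-_{\lambda}$ are $\lambda \otimes \Theta$, with left actions formed using $\sigma_{\lambda,\Theta}^{-1}$ and $\sigma_{\Theta,\lambda}$ respectively. The modular invariant is $Z_{\lambda,\mu} = \dim \Hom_{\Theta\textrm{-}\Theta}(\alpha^+_{\lambda}, \alpha^-_{\mu})$.

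The category $\cD(\cM)$ consists of the modules over the monad $- \otimes \Theta$ on $\cB$, and its endofunctors are the bimodules over this monad. By separability every bimodule is a summand of a free one, so morphisms of bimodules can be computed in the homotopy category of endofunctors of $\cB$. Hence a natural transformation from the identity of $\cD(\cM)$ to the shift by $\nu$ is the same as a natural transformation $\tau_b: b \rightarrow \cO(\nu) \otimes b \otimes \Theta$ on $\cB$ such that
$$(1 \otimes \pi)(\tau_b \otimes 1) = (1 \otimes \pi) \tau_{b \otimes \Theta}$$
in $\Nat^{\ast}(- \otimes \Theta, \; \cO(\nu) \otimes - \otimes \Theta)$. We apply Proposition \ref{Prop:Nat} to $\tau$ and to this equation, and find that the space of solutions is
\begin{equation} \label{eqn:Nat(D)}
\bigoplus_{a \in \Sigma} N_a \otimes \Hom^{\ast}_{\cB}(a, \cO(\nu)),
\end{equation}
where $N_a$ consists of those $f \in \Hom^{\ast}_{\cB}(\one, a \otimes \Theta)$ such that
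\begin{equation} \label{eqn:central}
(1 \otimes \pi)(f \otimes 1) = (1 \otimes \pi)(\sigma_{a,\Theta}^{-1} \otimes 1)(1 \otimes f).
\end{equation}

Let $a = \lambda \otimes \cO(\mu')$ and $\mu = \nu-\mu'$. By (\ref{eqn:BWB}), the summand for $a$ vanishes unless $\mu$ and $\mu'$ are regular and $\lambda = \mu^{\circ}$. In that case $\Hom^{\ast}_{\cB}(a,\cO(\nu)) = \C[d(\mu)]$. Put $\lambda' = (\mu')^{\circ}$. The morphisms in (\ref{eqn:central}) have their sources in $\cC$, so we may replace $\cO(\mu')$ by $\Gamma(\cO(\mu')) = \lambda'[d(\mu')]$. By (Q3) we have $\sigma_{\cO(\mu'),\Theta}^{-1} = \sigma_{\Theta,\cO(\mu')}$, and by naturality this restricts to $\sigma_{\Theta,\lambda'}$. So (\ref{eqn:central}) says that $f$ defines a bimodule map $\Theta \rightarrow \alpha^+_{\lambda} \otimes_{\Theta} \alpha^-_{\lambda'}$. Thus $N_a$ has dimension $Z_{\overline{\lambda},\lambda'}$ and lies in degree $-d(\mu')$.

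It remains to find the action of $X$. We have $\sigma_{a,\cO(\eta)}^{-1} = q^{2(\eta,\mu')} \sigma_{\cO(\eta),a}$, and $\sigma_{\cO(\eta),\cO(\nu)}$ is the scalar $q^{-(\eta,\nu)}$. So for $\tau$ in the summand for $a$, the hexagon identity gives
$$\tau_{\cO(\eta) \otimes b} = q^{2(\eta,\mu') - (\eta,\nu)} (1 \otimes \tau_b) = q^{-(\eta,\mu-\mu')} (1 \otimes \tau_b).$$
Different classes $\mu' \in X/hQ^{\vee}$ give different characters. Therefore, with the equivariant structure of $\bA\langle \mu,\mu' \rangle$, the group $X$ acts trivially on this summand of (\ref{eqn:Nat(D)}), and by non-trivial characters on the others. The summand lies in a single degree, so the spectral sequence for the cohomology of $X$ degenerates. Since $H^{\ast}(X,\C) = \bigwedge^{\ast} \mathfrak{h}$, we obtain:

\begin{Thm} \label{Thm:HH}
Let $\cM$ be a quantum subgroup for $(\mathfrak{g},k)$ with modular invariant $Z$, and let $\bA = \bA(\cM)$. If $\mu$ or $\mu'$ is singular then $HH^{\ast}(\bA, \bA\langle \mu,\mu' \rangle) = 0$. Otherwise, with $\lambda = \mu^{\circ}$ and $\lambda' = (\mu')^{\circ}$,
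$$HH^j(\bA, \bA\langle \mu,\mu' \rangle) \cong \C^{Z_{\overline{\lambda},\lambda'}} \otimes {\textstyle\bigwedge}^{j+d(\mu)+d(\mu')} \mathfrak{h}, \qquad j \in \mathbb{Z}.$$
In particular $Z_{\lambda,\lambda'} = \dim HH^0(\bA, \bA\langle \overline{\lambda},\lambda' \rangle)$ for all $\lambda,\lambda' \in \Lambda$.
\end{Thm}

\section{The McKay correspondence} \label{sect:McKay}

\subsection{Borel-Weil algebras} \label{sect:BW}

Let $\bA$ be an $X$-graded dg algebra, with $\cD$ and $\cE$ as in Section \ref{sect:coefficients}, and let $m \in \cD$ be the free module. We abbreviate
$$\bA\langle \mu \rangle = \bA\langle \mu,0 \rangle, \qquad HH^j_{\mu} = HH^j(\bA, \bA\langle \mu \rangle).$$
Note that $\bA\langle \mu \rangle \otimes \bA\langle \nu \rangle = \bA\langle \mu+\nu \rangle$, where tensor products of bimodules are derived and taken over $\bA$. A class $\xi_i \in HH^1_{-\alpha_i}$, tensored with $\bA\langle \omega_i \rangle$, defines an exact triangle of bimodules
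$$\bA\langle \omega_i-\alpha_i \rangle \longrightarrow \mathbf{V}_i \longrightarrow \bA\langle \omega_i \rangle.$$
For a Dynkin quiver this plays the role of the Auslander-Reiten triangles. Given a class $\xi_i$ for each $i$, we call a graded module $y$ \emph{integrable} if, for all $i$ and all $n \geq 0$, the module $\mathbf{V}_i^{\otimes n} \otimes y$ is acyclic in every weight $\mu$ with $(\mu+\rho,\alpha_i)=0$.

\begin{Def} \label{Def:BW}
A Borel-Weil algebra of type $(\mathfrak{g},k)$ is an $X$-graded dg algebra $\bA$ with the following properties.
\begin{itemize}
\item[(B1)] $H^{\ast}(\bA_{\mu})$ lies in degree 0 for $\mu \in \Lambda$, and vanishes for singular $\mu$. The algebra $H^0(\bA_0)$ is a finite product of copies of $\C$.
\item[(B2)] $HH^j_{\mu} = 0$ for $j \leq 0$ and $\mu \leq 0$, except that $HH^0_0 = \C$. Also $HH^1_{s_i s_j \cdot 0} = 0$ for $i \neq j$.
\item[(B3)] There are classes $\xi_i \in HH^1_{-\alpha_i}$ for which the integrable perfect modules are precisely the objects of the thick subcategory generated by $m$.
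\end{itemize}
\end{Def}

\begin{Prop} \label{Prop:isBW}
For every quantum subgroup $\cM$, the algebra $\bA(\cM)$ is a Borel-Weil algebra. Each $HH^1_{-\alpha_i}$ is one-dimensional, spanned by the class which comes from the module $V_i$.
\end{Prop}

\noindent \emph{Proof}:
(B1) is contained in Theorem \ref{Thm:cohomology}.

For (B2) we first show that $d(\mu) \leq 2(\rho,\mu)/h$ for regular $\mu$. With $\lambda = \mu^{\circ}$ and $w$ as in (\ref{eqn:d}), and $\gamma = \rho - w\rho$, we have
$$2(\rho,\mu) - h \, d(\mu) = \Big( k\ell(w) + \sum_{\alpha>0} (\alpha,w\lambda) \Big) + \Big( h^{\vee}\ell(w) - |\gamma|^2 \Big).$$
In the first bracket at most $\ell(w)$ terms of the sum are negative, and each is at least $-k$. For the second, $\gamma$ is a sum of $\ell(w)$ distinct positive roots, so by the Cauchy-Schwarz inequality
$$|\gamma|^4 \leq \ell(w) \sum_{\alpha>0} (\alpha,\gamma)^2 = \ell(w) h^{\vee} |\gamma|^2.$$
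Thus both brackets are non-negative. In particular $d(\mu) \leq -1$ for regular $\mu < 0$. We also have $d(-\alpha_i) = -1$, $d(s_i s_j \cdot 0) = -2$ and $Z_{0,0}=1$. Now Theorem \ref{Thm:HH} gives (B2) and $\dim HH^1_{-\alpha_i} = 1$.

For (B3), the half-braidings of the $\C_{\eta}$ make the action of $\Rep B$ on $\cD(\cM)$ into a monoidal functor $\Rep B \rightarrow \cE$, which sends $\C_{\mu}$ to $\bA\langle \mu \rangle$. Let $\xi_i$ be the class for which $\mathbf{V}_i$ is the image of $V_i$. Then $y$ is integrable if and only if $\Hom^{\ast}(m, c \otimes y)=0$ for all $c \in \cK$. By (\ref{eqn:Gamma}) every object of $D(\cM)$ is integrable.

Conversely let $y$ be integrable, and let $y'$ be the cone of $\Gamma(y) \rightarrow y$. Then $\Hom^{\ast}(m, b \otimes y')$ vanishes for $b \in \cK$ and for $b \in \Tilt$. By Proposition \ref{Prop:K} it vanishes for all $b$, so $y'=0$ and $y \in D(\cM)$.

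Finally $\xi_i \neq 0$. Otherwise $m(\omega_i)$ would be a summand of $\mathbf{V}_i \otimes m$, and it is not acyclic in weight $-\omega_i$.
\hfill $\Box$

\subsection{A Hopf algebra from the Hochschild cohomology} \label{sect:Hopf}

Let $\bA$ be an $X$-graded dg algebra which satisfies (B2). Let $L_{\mu} \in \mathrm{Fil}(\cE)$ be the bimodule $\bA\langle \mu \rangle$ placed in filtration $\mu$. Then $L_{\mu} \otimes L_{\nu} = L_{\mu+\nu}$, and $\Hom^j(L_{\mu},L_{\nu})$ is $HH^j_{\nu-\mu}$ if $\nu \leq \mu$ and zero otherwise. So by (B2),
$$\Hom^j(L_{\mu},L_{\nu}) = 0 \quad (j<0), \qquad \Hom^0(L_{\mu},L_{\nu}) = \delta_{\mu,\nu} \C.$$
It follows that the iterated extensions of the $L_{\mu}$ form the heart of a bounded t-structure on the triangulated subcategory which they generate, and that the $L_{\mu}$ are its simple objects \cite[1.3.13--1.3.14]{BBD}, \cite{Le}. This heart is an ordinary abelian monoidal category with exact tensor product.

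Let $\cF$ be the full subcategory of those objects $G$ of the heart such that each $\gr_{\mu} G$ is a direct sum of copies of $\bA\langle \mu \rangle$. It is closed under sums, subquotients and tensor products. For $\mu<0$ it contains every extension of $L_0$ by $L_{\mu}$, so that
\begin{equation} \label{eqn:Ext}
\mathrm{Ext}^1_{\cF}(L_0,L_{\mu}) = HH^1_{\mu}, \qquad \mu<0.
\end{equation}

The multiplicity spaces of the $\gr_{\mu} G$ define an exact faithful monoidal functor from $\cF$ to the category $\mathrm{Vec}_X$ of finite dimensional $X$-graded spaces. It has the section $\C_{\mu} \mapsto L_{\mu}$. By Tannaka duality, $\cF$ is the category of finite dimensional comodules over a bialgebra $\mathcal{H}$, equipped with bialgebra maps $\C[X] \rightarrow \mathcal{H} \rightarrow \C[X]$ whose composite is the identity. It is pointed with group $X$, and hence a Hopf algebra.

We call an exact monoidal functor $\Rep B \rightarrow \cF$ \emph{admissible} if it commutes with the functors to and from $\mathrm{Vec}_X$. Equivalently, it is a bialgebra map $\C_q[B] \rightarrow \mathcal{H}$ which commutes with the maps to and from $\C[X]$.

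\begin{Prop} \label{Prop:admissible}
For each family of classes $\xi_i \in HH^1_{-\alpha_i}$ there is a unique admissible functor which sends the extension $\C_{-\omega_i} \otimes V_i$ to the extension with class $\xi_i$, for all $i$. Multiplying the $\xi_i$ by non-zero scalars does not change its isomorphism class as a monoidal functor.
\end{Prop}

\noindent \emph{Proof}:
Let $\mu<0$, and let $G$ be an extension of $L_0$ by $L_{\mu}$. The space $\gr \, G$ has a canonical graded basis. The off-diagonal matrix coefficient $e$ of $G$ in this basis satisfies $\Delta(e) = e \otimes 1 + g_{\mu} \otimes e$, and maps to zero in $\C[X]$. By (\ref{eqn:Ext}), this identifies $HH^1_{\mu}$ with the space $\mathcal{H}_{\mu}$ of all elements with these two properties.

The equivariant structure of a bimodule $G$ gives a natural isomorphism $\bA\langle \eta \rangle \otimes G \cong G \otimes \bA\langle \eta \rangle$, which for $G = \bA\langle \nu \rangle$ is the scalar $q^{-(\eta,\nu)}$. Applied to the extension above it is an isomorphism of comodules, and therefore
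$$e \, g_{\eta} = q^{-(\eta,\mu)} g_{\eta} \, e, \qquad e \in \mathcal{H}_{\mu}.$$

Thus the elements $e_i' \in \mathcal{H}_{-\alpha_i}$ which correspond to the $\xi_i$ satisfy the first relations of (Q4). So the Serre element in $e_i'$ and $e_j'$ is skew-primitive. It maps to zero in $\C[X]$, and its weight is
$$-\alpha_j - (1-a_{ij})\alpha_i = s_i s_j \cdot 0.$$
It therefore lies in $\mathcal{H}_{s_i s_j \cdot 0}$, which is zero by (B2). By (Q4) there is a unique bialgebra map with $g_{\mu} \mapsto g_{\mu}$ and $e_i \mapsto e_i'$.

Any rescaling of the $e_i$ is conjugation by an element of the torus $\Hom(X,\C^{\times})$. The action of this element on the modules is a monoidal isomorphism between the induced autoequivalence of $\Rep B$ and the identity.
\hfill $\Box$

\subsection{Determining the quantum subgroup} \label{sect:reconstruction}

We first show that $\bA(\cM)$ determines $\cM$. The weight filtration lifts the functor $\Rep B \rightarrow \cE$, given by the action on $\cD(\cM)$, to an admissible functor. By Proposition \ref{Prop:isBW}, its classes $\xi_i$ are non-zero vectors in one-dimensional spaces.

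Suppose that $\bA(\cM)$ and $\bA(\cM')$ are quasi-isomorphic. Then we may identify $\cD(\cM)$ with $\cD(\cM')$, compatibly with the actions of $X$ and the objects $m$, and hence identify the two categories $\cF$. By Proposition \ref{Prop:admissible} the two admissible functors are monoidally isomorphic. So the two actions of $\Rep B$, and in particular of $\Tilt$, are isomorphic. Both $\cM$ and $\cM'$ are the full subcategory of summands of finite sums of copies of $m$. Hence they are equivalent as module categories over $\Tilt$, and so over its quotient $\cC$.

Now let $\bA$ be any Borel-Weil algebra, with classes $\xi_i$ as in (B3). We compose the admissible functor of Proposition \ref{Prop:admissible} with the underlying object functor $\cF \rightarrow \cE$. The result is monoidal and takes short exact sequences to exact triangles. So it extends to bounded complexes, kills the acyclic ones, and defines an action of $\cP$ on $\cD$. The modules $\C_{\mu}$ act by the given shifts, and $V_i$ acts by $\mathbf{V}_i$. As before, $y$ is integrable if and only if $\Hom^{\ast}(m, c \otimes y)=0$ for all $c \in \cK$. Since $m$ is integrable, Proposition \ref{Prop:K} gives
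\begin{equation} \label{eqn:RInd}
\Hom^{\ast}_{\cD}(m, \RInd(b) \otimes m) \cong \Hom^{\ast}_{\cD}(m, b \otimes m), \qquad b \in D^b(\Rep B).
\end{equation}

Let $\cM \subset \cD$ consist of the summands of finite sums of copies of $m$. By (B1) it is semisimple, and the thick subcategory generated by $m$ is $D^b(\cM)$. Let $T$ be a tilting module. Then $T \otimes m$ is perfect, and it is integrable because $\cK \otimes T \subset \cK$. By (B3) it lies in $D^b(\cM)$. Taking $b = \C_{\mu}$ in (\ref{eqn:RInd}), with $\mu$ dominant, we get
$$\Hom^{\ast}_{\cD}(m, \nabla(\mu) \otimes m) \cong H^{\ast}(\bA_{\mu}).$$
By (B1) and (Q1) it follows that $T(\lambda) \otimes m \in \cM$ for $\lambda \in \Lambda$, and that $T(\nu) \otimes m = 0$ for singular $\nu$. By (Q1) again, $T(\mu) \otimes m = 0$ for every dominant $\mu \notin \Lambda$. So $\Tilt$ acts on $\cM$, and the action factors through $\cC$.

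The inclusion $D(\cM) \rightarrow \cD$ is $\cT$-linear, so it induces a $\cP$-linear functor $\cD(\cM) \rightarrow \cD$. This functor is $X$-equivariant and takes the compact generators $m(\mu)$ to the compact generators $m(\mu)$. It is an isomorphism on $\Hom^{\ast}(m, b \otimes m)$ for $b \in \Tilt$, since $D(\cM)$ is a full subcategory on both sides. It is also an isomorphism for $b \in \cK$, where both sides vanish. By Proposition \ref{Prop:K} it is an isomorphism for every $b$, so the functor is an equivalence and $\bA$ is quasi-isomorphic to $\bA(\cM)$. Finally $\cM$ is indecomposable, since $HH^0_0 = \C$.

Together with Proposition \ref{Prop:isBW}, this proves:

\begin{Thm} \label{Thm:McKay}
For every simple Lie algebra $\mathfrak{g}$ and every level $k \geq 1$, the map $\cM \mapsto \bA(\cM)$ is a bijection from the equivalence classes of indecomposable semisimple module categories over $\cC(\mathfrak{g},k)$ to the quasi-isomorphism classes of Borel-Weil algebras of type $(\mathfrak{g},k)$.
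\end{Thm}

In particular, Theorems \ref{Thm:cohomology} and \ref{Thm:HH} hold for every Borel-Weil algebra. Thus the dimensions of the spaces $H^0(\bA_{\lambda})$, cut down by the primitive idempotents of $H^0(\bA_0)$, form a nimrep of the fusion rules, and the numbers $\dim HH^0(\bA, \bA\langle \overline{\lambda},\mu \rangle)$ form a modular invariant. We do not know whether the vanishing conditions in (B2) follow from (B1) and (B3).

\section{The almost Calabi-Yau algebra for $SU(N)$} \label{sect:SU(N)}

For $SU(N)$ a small part of $\bA(\cM)$ suffices to recover $\cM$. Fix $N \geq 2$ and $k \geq 1$, and let $V \in \cC$ be the vector representation. We regard $\cM$ as a monoidal functor $F$ from $\cC$ to the bimodules over the algebra $S$ spanned by the vertices. The almost Calabi-Yau algebra is
$$A(\cM) = \bigoplus_{j=0}^{k} F(j\omega_1).$$
It is generated over $S$ by the space of edges $E = F(V)$. The kernel of the product on $E \otimes_S E$ is the image of $P = F(p)$, where $p$ is the projection of $V \otimes V$ onto $\bigwedge^2 V$.

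We may take $F$ to be unitary. This is automatic for a subfactor, and holds in general by \cite{CGGH}. Then $P$ is an orthogonal projection. Let $(\phi_v)$ be the Perron-Frobenius eigenvector of the graph. For a bimodule endomorphism $x$ put $\Tr(x) = \sum_{v,w} \phi_v \phi_w \, \tr(x_{v,w})$, which is a faithful positive trace. The functor $F$ takes partial traces in $\cC$ to those of the graph planar algebra with these weights \cite{GMPPS}. Both partial traces of $p$ are equal to the scalar $c = \dim \bigwedge^2 V / \dim V$. Hence, for every bimodule endomorphism $x$ of $E$,
\begin{equation} \label{eqn:Markov}
\Tr \big( P (x \otimes 1 + 1 \otimes x) \big) = 2c \, \Tr(x).
\end{equation}
For $SU(3)$ this is a form of Ocneanu's type I equation.

Suppose that $A(\cM)$ and $A(\cM')$ are isomorphic as algebras. Passing to the associated graded algebras of the radical filtrations, we may assume that the isomorphism is graded. It identifies the two graphs, and gives a bimodule isomorphism $g: E \rightarrow E'$ such that $g \otimes g$ takes $\mathrm{Im}\, P$ to $\mathrm{Im}\, P'$. We identify $E$ with $E'$ by the unitary part of $g$, so that $g = e^x$ with $x$ self-adjoint.

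Put $Y = x \otimes 1 + 1 \otimes x$, and let $P_t$ be the orthogonal projection onto $e^{tY} \mathrm{Im}\, P$. Then $P_0 = P$, $P_1 = P'$, and $dP_t/dt = Y_t + Y_t^{\ast}$, where $Y_t = (1-P_t) Y P_t$. Therefore
$$\frac{d}{dt} \Tr(P_t Y) = 2 \, \Tr(Y_t^{\ast} Y_t) \geq 0.$$
By (\ref{eqn:Markov}) for $F$ and for $F'$, the function $\Tr(P_t Y)$ takes the same value at $t=0$ and $t=1$. So $Y_t = 0$ throughout, and $P = P'$.

The braiding on $V \otimes V$ is a linear combination of $1$ and $p$. Hence $F$ and $F'$ agree on all braids, and in particular on the projection of $V^{\otimes N}$ onto $\bigwedge^N V$. Let $\varepsilon: \one \rightarrow V^{\otimes N}$ be an isometry onto this summand. Then $F'(\varepsilon) = F(\varepsilon) s$ for a unitary $s \in S$. A braid takes $\varepsilon \otimes 1_V$ to $1_V \otimes \varepsilon$, so $s$ has the same value at the two ends of each edge. The graph is connected, so $s$ is a scalar, and we can remove it by multiplying the identification of $E$ with $E'$ by a phase.

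The morphisms between tensor powers of $V$ are generated by the braiding, $\varepsilon$ and $\varepsilon^{\ast}$, and every simple object of $\cC$ is a summand of such a power \cite{KW}. So $F$ and $F'$ are isomorphic monoidal functors, and we obtain:

\begin{Thm} \label{Thm:SU(N)}
Two quantum subgroups of $SU(N)$ at level $k$ are equivalent if and only if their almost Calabi-Yau algebras are isomorphic as ungraded algebras.
\end{Thm}

\end{document}
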